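\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Structure of hypergeometric groups]{Presentations and geometric finiteness of type $(n-1,1)$ hypergeometric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the group structure of all hyperbolic hypergeometric groups of degree $n\geq 11$, a problem left open by Fuchs, Meiri and Sarnak. Modulo scalars, such a group is a triangle group unless it belongs to one of two explicit families, where one further relation gives a presentation. Moreover, all of these groups are geometrically finite. For the proofs, we place each group in an extension of a Lorentzian Coxeter group and locate the walls from which its limit set is visible.
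\end{abstract}

\maketitle

\section{Introduction}

A monodromy group comes with generators, but its relations are rarely known. It may be \emph{thin}, that is, of infinite index in the integer points of its Zariski closure, and it need not be finitely presented (\cite{nori}, \cite{sar}). Hypergeometric groups are the standard test cases for such questions.

Fuchs, Meiri and Sarnak \cite{fms} studied the hypergeometric groups which act on real hyperbolic space. They proved thinness for several infinite families by placing the groups, up to commensurability, inside geometrically finite reflection groups. This leaves the structure of the groups open, since a finitely generated subgroup of a geometrically finite group can fail to be geometrically finite or finitely presented (\cite{kp}).

We recall the definitions. Let $P,Q$ be coprime products of cyclotomic polynomials, both of degree $n\geq3$, with companion matrices $A,B$. The \emph{hypergeometric group} $H=\langle A,B\rangle$ acts irreducibly on $V=\R^n$ (\cite{bh}). It is \emph{hyperbolic} if it preserves a form $\ip{\ }{\ }$ of signature $(n-1,1)$. In that case one of $P,Q$ vanishes at $1$ (see Section \ref{lattice}), and we take it to be $P$. Put
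$$\sigma=-A^{-1}B,\qquad T=\sigma A,\qquad \overline H=\langle A,\sigma\rangle,\qquad \varphi(t)=Q(t)/P(t).$$
Then $\overline H\cong H/(H\cap\{\pm1\})$ is the image of $H$ in the isometry group of $\HH^{n-1}$. Let $p$ and $q$ be the orders of $A$ and $T$. Relators with an infinite exponent are omitted. The \emph{shift}, which replaces $\varphi(t)$ by $1/\varphi(-t)$, exchanges the roles of $A$ and $T$ and does not change $\overline H$.

The following is proposed at the end of the introduction of \cite{fms}.

\begin{prob}\label{problem}
Determine the group structure of the hyperbolic hypergeometric groups.
\end{prob}

We solve it in every degree $n\geq11$, hence for all but finitely many groups.

\begin{thm}\label{main}
Let $H$ be a hyperbolic hypergeometric group of degree $n\geq11$.
\begin{itemize}
\item[(a)] Suppose that, for coprime integers $2\leq a<b$,
$$\varphi(t)=\Bigl(\frac{t+1}{t-1}\Bigr)^2\,\frac{(t^a+(-1)^a)(t^b+(-1)^b)}{t^{a+b}-(-1)^{a+b}}.$$
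Choose $\kappa$ with $\kappa\equiv1 \pmod{2a}$ and $\kappa\equiv-1\pmod{2b}$. Then
$$\overline H=\langle A,\sigma\mid \sigma^2,\ A^p,\ (\sigma A)^q,\ (\sigma(\sigma A)^\kappa)^p\rangle .$$
\item[(b)] Suppose that $\varphi(t)=\dfrac{(t+1)^2(t^{m-1}+1)}{(t-1)(t^m+1)}$ for some $m$. Then
$$\overline H=\langle A,\sigma\mid \sigma^2,\ A^p,\ (\sigma A)^q,\ (A^{m+1}\sigma A^{-1}\sigma)^6\rangle .$$
\item[(c)] If neither $\varphi$ nor its shift has one of these forms, then $\overline H$ is the triangle group
$$\overline H=\langle A,\sigma\mid \sigma^2,\ A^p,\ (\sigma A)^q\rangle .$$
\end{itemize}
\end{thm}

We also obtain the following. A discrete group is \emph{geometrically finite} if each of its limit points is conical or bounded parabolic (see \cite{bow} for equivalent definitions).

\begin{thm}\label{gf}
Every hyperbolic hypergeometric group of degree $n\geq11$ is geometrically finite.
\end{thm}

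For example, consider the two families of \cite[Theorem 1]{fms} with $n\geq11$. The first consists of the triangle groups $(2,n+1,2n)$. The second is the shift of (b) with $m=n-1$.

\begin{rem}
Earlier structural results of this kind come from ping-pong. Bajpai and Nitsche \cite{bn} treated nine hyperbolic groups of degree $5$. Brav and Thomas \cite{bt} and Filip and Fougeron \cite{ff} treated symplectic groups of degree $4$. We know of no earlier presentation of a hyperbolic hypergeometric group of degree $n\geq11$.
\end{rem}

\begin{rem}
Our starting point is the method of Higashitani, Mineyama and Nakashima \cite{hmn} for Lorentzian Coxeter groups. They show that an isotropic point in the cone of the simple roots is visible from one of them, and they follow the point through the corresponding reflections, each of which expands. We run this process inside a subcomplex adapted to $\overline H$, which is not a reflection group.

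Three other ingredients have precedents. Our root lattice is a geometric form of the reduction to finite hypergeometric groups in \cite[Section 2]{fms}. Our subcomplexes are completions in the spirit of Dani and Levcovitz \cite{dl}. The use of rational polyhedral cones follows Looijenga \cite{loo}.
\end{rem}

The paper is organized in this way. Section \ref{prep} gives a criterion for geometric finiteness, and Section \ref{lattice} attaches a root lattice and two polygons to $H$. In Section \ref{generic} we prove both theorems when the polygons have no chords, and we show that only two other cases occur. These are treated in Sections \ref{torus} and \ref{last}.

\section{Convex subcomplexes and visibility}\label{prep}

In this section $U$ is a Lorentzian vector space, and $\HH$ is the hyperbolic space of its future timelike rays. A \emph{causal} vector is a future timelike or future isotropic vector.

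\subsection{Two right-angled Coxeter groups}

We use two kinds of data $(U,\Delta,\xi)$.

\smallskip
\noindent\textbf{(W1)} Let $M$ be a translate of an even lattice of full rank in a Euclidean space $E$. Let $U=(\R e\oplus\R f)\perp E$, where $e,f$ are isotropic and $\ip ef=-1$. Put
$$w(u)=f+u+\tfrac12|u|^2e,\qquad\text{so that}\qquad \ip{w(u)}{w(u')}=-\tfrac12|u-u'|^2.$$
We say that the ray of $f+u+se$ lies \emph{over} $u$. Isometries of $E$ act on $U$ and fix $e$. Let $\xi=e$, and let $\Delta$ consist of the vectors $\delta_u=w(u)-e/2$ with $u\in M$.

\smallskip
\noindent\textbf{(W2)} Let $U=\R o\perp\R^m$ with $\ip oo=-1$. The signed standard basis vectors of $\R^m$ are called \emph{letters}, and we write $\bar\lambda=-\lambda$. Let $\xi=o$, and let $\Delta$ consist of the vectors $o+\lambda+\mu$ for letters $\mu\neq\pm\lambda$. We abbreviate this vector to $\lambda\mu$.

\smallskip
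In both cases $\ip\delta\delta=1$, $\ip\xi\delta=-1$ and $\ip\delta{\delta'}\in\Z_{\leq0}$ for distinct $\delta,\delta'\in\Delta$. So the reflections in the elements of $\Delta$ generate a right-angled Coxeter group $W$, with chamber $\{x:\ip x\delta\leq0\text{ for all }\delta\in\Delta\}$ (\cite{vin}). Let $X$ be the CAT(0) cube complex dual to the chambers (\cite{dav}). We identify its vertices with the vectors in $W\xi$. They lie in the cone spanned by $\Delta\cup\{\xi\}$.

The edges at each vertex are labelled by $\Delta$, and a set of them spans a cube exactly when the labels are pairwise orthogonal. In (W1), $\delta_u\perp\delta_{u'}$ means $|u-u'|^2=2$. In (W2), the labels orthogonal to $\lambda\mu$ are the $\lambda\nu$ and $\mu\nu$ with $\nu\neq\pm\lambda,\pm\mu$.

Let $D$ be the group of isometries which fix $\xi$ and permute $\Delta$. Then $\Gamma=W\rtimes D$ acts on $X$, and it acts on labels through $D$. It preserves the integral lattice $\mathcal L$ spanned by $\Delta\cup\{\xi\}$. The word ``rational'' refers to $\mathcal L$.

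In (W2), a \emph{flat with letter $\lambda$} is a maximal connected subcomplex all of whose labels contain $\lambda$. It is the standard cubing of $\R^{m-1}$. Its walls share an ideal point. With this point at infinity they are vertical, and they cut the boundary into cubes, one for each vertex of the flat.

A cubical map to $X$ is a \emph{local isometry} if it embeds each vertex link as a full subcomplex. We use the following standard fact.

\begin{lem}[{\cite[II.4.14]{brh}, \cite{hw}}]\label{ch}
A local isometry from a connected cube complex to $X$ is an embedding onto a convex subcomplex. If a wall separates two vertices of a convex subcomplex $Y$, then every edge dual to it at a vertex of $Y$ belongs to $Y$.
\end{lem}

For $\ip vv=-2$, let $\sigma_v(x)=-x-\ip xv v$. This is the point reflection of $\HH$ in $v$.

\begin{lem}\label{square}
In \textup{(W1)}, let $u,u'\in M$ satisfy $|u-u'|^2=2$, and put $v=w(u)+w(u')$. Then $\sigma_v=s_us_{u'}\iota\in\Gamma$. Here $s_u$ is the reflection in $\delta_u$, and $\iota$ is the isometry of $E$ which fixes the line $uu'$ and negates its normal directions. The chambers containing $v$ are the vertices of the square at $e$ with labels $\delta_u,\delta_{u'}$.
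\end{lem}

\begin{proof}
We may take $u=0$. Then $u'$ is a root of $M$ and $-\iota$ is the reflection in it, so $\iota\in D$. Both sides send $e$ to $2v-e$, and both negate $\delta_0$, $\delta_{u'}$ and the vectors of $E$ orthogonal to $u'$. These vectors span $U$. Finally, $\ip v{\delta_x}=1-\frac12|x|^2-\frac12|x-u'|^2$ vanishes for $x=0,u'$ and is negative for every other $x\in M$.
\end{proof}

\subsection{Visibility and geometric finiteness}

Following \cite{hmn}, but with a strict inequality, we call $x$ \emph{visible} from a wall $\delta$ if $\ip x\delta>0$. Let $\Pi$ be the set of vectors in the cone of $\Delta\cup\{\xi\}$ which are visible from no element of $\Delta$. For $x=x_0\xi+\sum x_\delta\delta\in\Pi$ we have $\ip x\xi\leq0$ and, as in \cite[Proposition 2.6]{hmn},
$$\ip xx=x_0\ip x\xi+\sum x_\delta\ip x\delta\leq0 .$$
Thus the nonzero vectors of $\Pi$ are causal.

In (W2), $\Pi$ is a rational polyhedral cone. In (W1), $f+u+se$ belongs to $\Pi$ when $s$ is at least the maximum of two convex functions of $u$. One is affine on the Delaunay cells of $M$, and the other on its Voronoi cells. So the part of $\Pi$ over a rational polytope, together with the ray of $e$, is a rational polyhedral cone.

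\begin{lem}\label{descent}
Let $Y\subset X$ be convex, and let $x$ be a timelike vector in the closed cone spanned by its vertices. Then $x\in g\Pi$ for some $g\in W$ with $g\xi\in Y$.
\end{lem}

\begin{proof}
Start from a vertex $y$ of $Y$. Suppose that $x$ is visible from a wall $\delta$ of the chamber of $y$. Then so is some vertex of $Y$. By Lemma \ref{ch}, the neighbour $y+2\delta$ lies in $Y$, and passing to it decreases $-\ip xy$. (This is the expanding step of \cite{hmn}.) Only finitely many causal $y\in\mathcal L$ have $-\ip xy$ below a given bound, so the process stops at some vertex $g\xi$. The vector $g^{-1}x$ lies in the closed cone of $\Delta\cup\{\xi\}$, hence in $\Pi$.
\end{proof}

\begin{prop}\label{criterion}
Let a non-elementary group $G\subset\Gamma$ preserve a convex subcomplex $Y\ni\xi$. Then $G$ is geometrically finite in each of the following cases.
\begin{itemize}
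\item[(i)] We are in \textup{(W1)}, $Y$ has finitely many orbits of edges, and the vertex stabilizers are cyclic.
\item[(ii)] We are in \textup{(W2)}, and $Y$ contains a flat $F$ with cyclic stabilizer. The vertices of $F$ at which $Y$ has an edge outside $F$ form finitely many orbits of this stabilizer. There are finitely many orbits of vertices of $Y$ outside $GF$. The edges of $Y$ at $\xi$ do not lie in one flat.
\end{itemize}
\end{prop}

\begin{proof}
Let $K\subset\HH$ be the convex set given by the closed cone of $G\xi$. We first show that $K$ is covered by the $G$-translates of finitely many rational polyhedral cones of causal vectors. Note that, for a cyclic group of isometries of a Euclidean lattice, the convex hull of finitely many orbits is bounded modulo the group.

In case (i), fix a vertex of $Y$ and move it to $e$. Any other vertex of $Y$ is visible from the label $\delta_u$ of an edge of $Y$ at $e$, so it lies over the unit ball about $u$. Hence $K$ lies over a set which is bounded modulo the stabilizer of $e$. The claim follows from Lemma \ref{descent} and the description of $\Pi$.

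In case (ii), a vertex in $G\xi$ lies over the same cube as the vertex of $F$ nearest to it, and $Y$ has an edge outside $F$ at that vertex. Hence $K$ meets the chambers of only finitely many orbits of vertices of $F$. Again Lemma \ref{descent} gives the claim.

By reduction theory \cite{bor}, there is an $O^+(\mathcal L)$-invariant, locally finite family of disjoint open horoballs centred at all the rational isotropic rays. Let $\HH^0$ be their complement. The isotropic rays of each of our cones are extreme, hence rational, so the cone meets $\HH^0$ in a compact set. Therefore $G$ acts cocompactly on $K\cap\HH^0$.

Let $\zeta$ be a limit point of $G$. If it is irrational, a ray in $K$ ending at $\zeta$ returns to $\HH^0$ at arbitrarily large times, so $\zeta$ is conical. If it is rational, local finiteness shows that its stabilizer acts cocompactly on the intersection of $K$ with its horosphere. Every geodesic from $\zeta$ to another limit point passes through this intersection. Since $\zeta$ is not isolated in the limit set, it is bounded parabolic.
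\end{proof}

\section{The root lattice of a hypergeometric group}\label{lattice}

All eigenvalues of $A$ and $B$ are roots of unity, so neither is loxodromic. Each therefore has a causal eigenvector, with eigenvalue $1$ if it preserves the future cone and $-1$ otherwise. Since $P,Q$ are coprime, both signs occur. With our convention $P(1)=0$, the maps $A$, $\sigma$ and $T$ preserve the future cone, and $A$ and $T$ fix causal vectors.

The isometry $A^{-1}B$ differs from the identity by a map of rank one, so it is a reflection. It reverses the future cone, and hence $\sigma=\sigma_v$ for a future vector $v$ with $\ip vv=-2$. By irreducibility, the vectors $v_k=A^kv$ span $V$ and $\overline H$ is non-elementary. The determinant formula for a perturbation of rank one gives
\begin{equation}\label{gram}
\varphi(t)=1-\sum_{k\geq1}\ip v{v_k}\,t^{-k}.
\end{equation}
Thus all $\ip{v_k}{v_l}$ are integers, and $\varphi$ determines the pair $(A,\sigma)$ up to isometry.

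\begin{prop}\label{model}
There are a root lattice $R$ of rank at least $n-2$, a root $r\in R$ and an automorphism $L$ of $R$ with the following properties. The roots $L^kr$ generate $R$. In \textup{(W1)} with $M=R$, the space $V$ embeds in $U$ so that $v=w(0)+w(r)$ and $A$ is induced by the map $u\mapsto r+Lu$.
\end{prop}

\begin{proof}
Add to $V$ two orthonormal spacelike vectors $\nu_1,\nu_2$. Extend $A$ by $A\nu_1=\nu_1$ and $A\nu_2=-\nu_2$, and extend $\sigma$ as $\sigma_v$. Then $T\nu_2=\nu_2$. Adding multiples of $\nu_1$ and $\nu_2$ to the causal fixed vectors of $A$ and $T$, we obtain isotropic vectors $e,f$ with $Ae=e$ and $Tf=f$. Scale them so that $\ip ev=-2$ and $\ip fv=-1$.

Put $w_k=A^kf$. Since $Af=\sigma f=v-f$, we have $v_k=w_k+w_{k+1}$. The product $\ip e{w_k}$ does not depend on $k$, so it equals $-1$. From $\ip{w_l}{v_l}=-1$ and
$$\ip{w_k}{v_l}+\ip{w_{k+1}}{v_l}=\ip{v_k}{v_l}\in\Z,$$
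all $\ip{w_k}{v_l}$ are integers. In the same way, starting from $\ip{w_k}{w_k}=0$, all $\ip{w_k}{w_l}$ are integers.

Let $U\supset V$ be the span of $e$ and the $w_k$, and write $w_k=w(u_k)$. Then $u_0=0$, $|u_k-u_l|^2\in2\Z$ and $|u_{k+1}-u_k|^2=2$. So the $u_k$ generate a root lattice $R$ of rank $\dim U-2$. The map $A$ fixes $e$ and sends $u_k$ to $u_{k+1}$, and we take $r=u_1$.
\end{proof}

By Lemma \ref{square}, $\sigma=s_0s_r\iota$, where $-\iota$ is the reflection of $R$ in $r$. Put $L'=\iota L$ and $A'=\iota A$, so that $A'u=r+L'u$. Since $A's_0=s_rA'$, we have
$$T=s_0A's_0,\qquad \sigma=s_0\sigma s_0 .$$
Thus the shift replaces $L$ by $L'$. By induction on $k$, the roots $L'^kr$ also generate $R$. On $V^\perp$ we have $-T=A$, and therefore
\begin{equation}\label{phi}
\varphi(t)=\frac{(t+1)^2\det(t+L')}{(t-1)^2\det(t-L)} .
\end{equation}
The two \emph{polygons} of $H$ are the sequences $u_k=A^k(0)$ and $u'_k=A'^k(0)$ in $R$. Their periods are the orders of $A$ and $T$ on $U$.

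All our presentations will come from the next lemma.

\begin{lem}\label{iso}
Let $V\subset U$ in \textup{(W1)} or \textup{(W2)}, and let $A$ and $\sigma=\sigma_v$ extend to elements of $\Gamma$. Let $G$ be a group presented on the symbols $A,\sigma$ by relations which hold in $\Gamma$. Suppose that $G$ acts on a connected cube complex $Y$ with an equivariant local isometry to $X$. Suppose also that a cell of $Y$ with stabilizer $\{1,\sigma\}$ maps to the cell of chambers containing $v$. Then $G\to\overline H$ is an isomorphism.
\end{lem}

\begin{proof}
An element of the kernel fixes $v$. By Lemma \ref{ch} it preserves the given cell, so it is $1$ or $\sigma$. But $\sigma$ acts nontrivially on $V$.
\end{proof}

In this situation $G$ and $\overline H$ have the same limit set, and one is geometrically finite exactly when the other is.

\section{A proof of Theorems \ref{main} and \ref{gf}: the case without chords}\label{generic}

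We call a polygon $(u_k)$ \emph{chordless} if its period is at least $4$, possibly infinite, and $|u_k|^2=2$ only for $k\equiv\pm1$ modulo the period.

\begin{prop}\label{triangle}
If both polygons are chordless, then $\overline H$ is geometrically finite and has the presentation in Theorem \ref{main}\,\textup{(c)}.
\end{prop}

\begin{proof}
Let $G$ be the triangle group defined by the orders of $A$ and $T$ on $U$. Let $\Sigma$ be the square at $e$ with labels $\delta_0,\delta_r$. Take one copy $g\Sigma$ for each coset $g\langle\sigma\rangle$, and glue $g\Sigma$ to $gA\Sigma$ along their common edge. This gives a connected square complex $Y$ with an equivariant map to $X$.

The squares at $e$ are the $A^k\Sigma$, so the link of $e$ is the polygon $(u_k)$. The squares at $s_0e$ are the $T^k\Sigma$. Conjugating by $s_0$, we see that this link is the polygon $(u'_k)$. Every vertex of $Y$ is a translate of one of these two. Chordless polygons are full subcomplexes of the links of $X$, so the map is a local isometry. Lemma \ref{iso} and Proposition \ref{criterion}\,(i) now apply.
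\end{proof}

\begin{lem}\label{list}
Let $n\geq11$, and suppose that some polygon is not chordless. Then, possibly after the shift, there are coprime integers $a<b$ and signs $\eta_a,\eta_b$ as follows. Put $m=a+b$ and $\eta=\eta_a\eta_b$. Then $R\subset\Z^m$, and for an orthonormal basis $\ep_0,\dots,\ep_{m-1}$ of $\Z^m$ we have
$$L\ep_k=\ep_{k+1},\qquad \ep_{k+m}=\eta\ep_k,\qquad r=\ep_0+\eta_a\ep_a,$$
$$\varphi(t)=\frac{(t+1)^2(t^a+\eta_a)(t^b+\eta_b)}{(t-1)^2(t^m-\eta)}.$$
Moreover, one of the following holds:
\begin{itemize}
\item[(I)] $a\geq2$, $\eta_a=(-1)^a$ and $\eta_b=(-1)^b$;
\item[(II)] $a=1$ and $\eta_a=-1$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $R$ has $d\geq2$ irreducible components. They are permuted cyclically by $L$. Put $n_j=|\sum_{l<j}L^{dl}r|^2$, where $l$ runs from $0$. This is an even integer, and $n_j,n_{j+1}$ are never both zero. For $j\geq0$ and $0\leq i<d$,
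$$|u_{jd+i}|^2=i\,n_{j+1}+(d-i)\,n_j .$$
If this equals $2$, then either $i=1$ and $n_j=0$, or $i=d-1$ and $n_{j+1}=0$. In both cases a neighbouring term of the polygon is $0$. The formula also shows that the period is at least $2d$. So $(u_k)$ is chordless, and so is $(u'_k)$ for the same reason.

Thus $R$ is irreducible of rank at least $9$. It is $A_{m-1}$ or $D_m$ in $\Z^m$, and $L$ extends to a signed permutation. The supports of the $L^kr$ form a connected graph on the $m$ coordinates. Hence $L$ has one cycle, or it has two cycles, both meeting the support of $r$. In the latter case $L'$ has one cycle. After the shift we may therefore assume that $L$ and $r$ are as stated, and connectedness gives $\gcd(a,b)=1$.

Now $L'$ has two cycles, of lengths $c=a,b$ and with signs $(-1)^{c+1}\eta_c$. The formula for $\varphi$ follows from \eqref{phi}.

Put $N_k=\frac12|u_k|^2$. Then $N_{-k}=N_k$ and $N_{k+1}-2N_k+N_{k-1}=(r,L^kr)$. So $N$ has slopes
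$$1,\qquad 1+\eta_a,\qquad 1+\eta_a+\eta_b\qquad\text{on}\quad [0,a],\ [a,b],\ [b,m].$$
If $\eta_a=\eta_b=1$, all second differences are nonnegative and $N_k\geq|k|$. If $\eta=-1$, the period is $2m$ and $N$ is nondecreasing on $[0,m]$. If $\eta_a=\eta_b=-1$, the period is $m$ and $N_k=\min(k,a,m-k)$ on $[0,m]$. Thus $(u_k)$ is chordless unless (II) holds.

A cycle of $L'$ of length $c$ contributes at least $|k|$ to $|u'_k|^2$ if its sign is positive. It contributes $\operatorname{dist}(k,2c\Z)$ if its sign is negative. Suppose that one sign is positive and (II) fails. Then $|u'_k|^2>2$ for all $|k|\geq2$, so $(u'_k)$ is chordless. If both signs are negative, then (I) or (II) holds.
\end{proof}

Case (I) is the family of Theorem \ref{main}\,(a). Case (II) is the family (b) if $\eta=-1$. If $\eta=1$, we must obtain the presentation (c).

\section{A proof of Theorems \ref{main} and \ref{gf}: the case (I)}\label{torus}

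After changing the signs of the basis vectors, we have
$$L\ep_k=-\ep_{k+1},\qquad \ep_{k+m}=\ep_k,\qquad r=\ep_0+\ep_a .$$
The order of $A$ is $p=m$ for even $m$ and $p=2m$ for odd $m$.

We now use (W1) with $E=\R^m$ and with $M$ the set of integer points of \emph{odd} coordinate sum. Then $A$ preserves $M$. Since $v=w(0)+w(r)=w(\ep_0)+w(\ep_a)$, Lemma \ref{square} shows that $\sigma\in\Gamma$.

Write $d_i=\delta_{\ep_i}$. Let $C$ be the $m$-cube at $e$ with labels $d_0,\dots,d_{m-1}$, and let $\Sigma$ be its face at $e$ with labels $d_0,d_a$. The map $\sigma$ negates $d_0$ and $d_a$, and it exchanges $d_i$ with $\delta_{r-\ep_i}$ for the other $i$. Therefore $T$ preserves $C$, and it acts by
$$d_0\mapsto\dots\mapsto d_{a-1}\mapsto-d_0,\qquad d_a\mapsto\dots\mapsto d_{m-1}\mapsto-d_a .$$
In particular $T$ has order $2ab$.

Write $C$ as the product of an $a$-cube and a $b$-cube. The projections of the vertices $T^ke$ trace embedded cycles of lengths $2a$ and $2b$ in the factors. The product of these cycles is a torus made of squares, and the $T^k\Sigma$ are the black squares of its checkerboard colouring. So no two of them share an edge, and each vertex of the torus lies in exactly two of them.

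Let $\tau\in\Gamma$ be the reflection in $d_a$, composed with the permutation $\ep_{a+i}\leftrightarrow\ep_{m-i}$ for $0<i<b$. It preserves $C$ and $\Sigma$, commutes with $\sigma$, and satisfies $\tau T\tau=T^\kappa$. Hence $\sigma T^\kappa=\tau A\tau$ has order $p$ and fixes $\tau e$. The vertices of the torus form the $T$-orbits of $e$ and $\tau e$.

Let $G$ be given by the presentation in Theorem \ref{main}\,(a), with $q=2ab$. Take one cube $gC$ for each coset $g\langle T\rangle$, and glue $gC$ to $g\sigma C$ along $g\Sigma$. Call the result $Y$. A vertex which is not on a torus belongs to one cube only. By the symmetry $\tau$, it remains to examine the link of $e$. It is a cyclic chain of $p$ simplices, in which consecutive members share an edge. Their vertices map to the sets
$$M_k=A^k\{\ep_0,\dots,\ep_{m-1}\}=\{u_k+(-1)^k\ep_i\}_i,\qquad u_k=\sum_{j=0}^{k-1}(-1)^j(\ep_j+\ep_{j+a}).$$

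\begin{lem}
This chain embeds as a full subcomplex of the link of $e$ in $X$.
\end{lem}

\begin{proof}
Two points of $M$ are equal or adjacent only if their $\ell^1$-distance is at most $2$. We compare $M_0$ with $M_k$ for $1\leq k\leq p/2$.

For $k=1$, a difference has the form $\ep_0+\ep_a-\ep_i-\ep_j$. It vanishes only on the common edge $\{\ep_0,\ep_a\}$. It has $\ell^1$-norm $2$ only if one of the two points is on that edge.

For $k=2$, a difference has the form $\ep_0+\ep_a-\ep_1-\ep_{a+1}+\ep_i-\ep_j$. It is nonzero. It has $\ell^1$-norm $2$ only if $i\in\{1,a+1\}$ and $j\in\{0,a\}$, and then both points belong to $M_1$.

Let $k\geq3$. If $a,b$ are both odd, then $\|u_k\|_1=2\min(k,a)$. Otherwise $\|u_k\|_1=2\min(k,c)$, where $c$ is the odd one of $a,b$. In either case $\|u_k\|_1\geq6$, so $M_0$ and $M_k$ are at $\ell^1$-distance at least $4$.

Thus the chain embeds, and adjacent points lie in a common simplex. Since $p\geq5$ and each point lies in at most two consecutive simplices, the same holds for any set of pairwise adjacent points.
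\end{proof}

So $Y\to X$ is a local isometry. The stabilizer of $\Sigma$ is $\{1,\sigma\}$. The vertex stabilizers are finite cyclic, and $Y/G$ is finite. Lemma \ref{iso} and Proposition \ref{criterion}\,(i) prove both theorems in case (I).

\section{A proof of Theorems \ref{main} and \ref{gf}: the case (II)}\label{last}

Here $\ip{w_k}{w_l}=(\ep_k,\ep_l)-1$. We may therefore work in (W2), with
$$v=2o+\ep_0+\ep_1,\qquad Ao=o,\qquad A\ep_k=\ep_{k+1},\qquad \ep_{k+m}=\eta\ep_k .$$
We have $m\geq n-1\geq10$. The map $\sigma$ is the reflection in the label $\ep_0\ep_1$, composed with the element of $D$ which exchanges $\ep_0,\ep_1$ and negates the other letters. The chambers containing $v$ are $o$ and $\sigma o$.

\subsection{Complexes of boxes}

A \emph{box with letter $\lambda$} is a convex subcomplex of a flat with letter $\lambda$. Its \emph{directions} at a vertex are the letters $\mu$ for which it has an edge $\lambda\mu$ there.

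Let $Y_1\to X$ be a connected complex obtained from disjoint boxes by gluing some edges in pairs. Glued edges are required to have the same image and to come from boxes with different letters. A glued edge is a \emph{seam}, and a vertex on two or more seams is a \emph{node}. Suppose that $\nu$ is a direction of both boxes at a seam. The seam and $\nu$ then span a square in each box, and we say that the seam \emph{marks} this pair of squares.

\begin{lem}\label{boxes}
Assume the following.
\begin{itemize}
\item[(1)] The boxes at a node have distinct letters. If the letter of one is a direction of another, the corresponding edge is a seam between the two. Any other letter is a direction of at most two of the boxes, and if of two, these have a seam at the node.
\item[(2)] If a seam marks squares in direction $\nu$, then one of its ends is a node carrying a box with letter $\nu$.
\item[(3)] If a vertex of a marked square lies on a seam, then the square is marked by a seam through that vertex.
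\end{itemize}
Then $3$-cubes can be attached canonically to $Y_1$ along the marked squares so that the resulting map $Y\to X$ is a local isometry.
\end{lem}

\begin{proof}
Suppose that two seams of a square meet and one of them marks it. By (1), so does the other, and the common vertex carries three mutually glued boxes. We call it a \emph{corner} of the square. Together with (3), this shows that every seam of a marked square marks it. By (2), each such seam ends in a corner. Hence the corners of a marked square are one vertex, two adjacent vertices, or all four.

Join two marked squares whenever a seam marks them as a pair. The squares in one class map to faces of a single $3$-cube of $X$, with labels $\lambda\mu,\lambda\nu,\mu\nu$. The corners of the class are connected by seams. Let $J$ be the set of labels leading from a given corner to another corner. By the last sentence of the preceding paragraph, $J$ is the same at all corners. So the corners map bijectively to the vertices of a $|J|$-dimensional face of the cube, and the class maps isomorphically onto the union of the squares meeting this face. For each class, attach a copy of the cube along this union.

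We now examine the links. At a node, no edge has been added, by (3). By (1), the labels there are distinct. A set of pairwise orthogonal labels either lies in one box or is contained in a set $\{\lambda\mu,\lambda\nu,\mu\nu\}$ in which $\lambda\mu$ is a seam marking squares in direction $\nu$. In the second case it spans a face of an attached cube. The same argument applies at a vertex on a single seam. A new vertex belongs to one cube only.

Finally, let $u$ be a vertex of $Y_1$ on no seam. A marked square at $u$ with directions $\mu,\nu$ adds an edge $\mu\nu$. It is enough to show that two such squares cannot share an edge $uu'$. Each has a corner opposite to $u$. So $u'$ would be a node at which the direction of $uu'$ is a direction of three boxes. By (1), $uu'$ would then be a seam, a contradiction.
\end{proof}

\subsection{Construction of the complex}

Put
$$\alpha=\ep_0,\quad\beta=\ep_1,\quad\gamma=\bar\ep_2,\quad\theta=\ep_3,\quad\omega=\bar\ep_4 .$$
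Let $F$ be the flat with letter $\alpha$ through $x_0=o$. It is preserved by $T$. Identify its vertices with $\Z^{m-1}$ so that $x_0=0$. In these coordinates, put
$$x_k=T^kx_0,\qquad e_k=x_k-x_{k-1},\qquad z_k=x_k+e_{k+2}.$$
The steps from $x_0$ to $x_4$ have directions $\beta,\gamma,\theta,\omega$. Any $m-1$ consecutive $e_k$ are orthonormal, and $e_{k+m-1}=\pm e_k$. The order $q$ of $T$ is $2(m-1)$ if $\eta=(-1)^m$, and it is infinite otherwise. Since $m\geq10$, the periodicity of the $e_k$ does not affect the local computations below.

Call the $x_k$ and $z_k$ \emph{core vertices}. Up to powers of $T$, there are three other vertices adjacent to two core vertices:
$$y=e_2+e_3\ \ (\text{to } x_3,z_0),\qquad y'=e_3\ \ (\text{to } x_0,z_1),\qquad e_2+e_4\ \ (\text{to } z_0,z_2).$$
The \emph{mirror symmetry} $\ep_k\mapsto\ep_{-k}$ inverts $A$ and $T$. It exchanges the $T$-orbits of $y$ and $y'$.

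Two further elements are needed. First, $T^3A^{-3}$ sends $y'$ to $y$, and it acts on letters by
\begin{equation}\label{yy}
\alpha\mapsto\beta,\qquad\beta\mapsto\bar\gamma,\qquad\gamma\mapsto\bar\theta,\qquad\theta\mapsto\alpha .
\end{equation}
Second, let $\eta=-1$. Then
$$Z=A^{m+2}T^{-2}=A^{m+1}\sigma A^{-1}\sigma$$
fixes $z_0$. It acts by $\beta\mapsto\alpha\mapsto\gamma\mapsto\bar\beta$, and it negates the letters outside this cycle. So $Z$ has order $6$.

Let $G$ be given by the presentation (b) of Theorem \ref{main} if $\eta=-1$, and by (c) if $\eta=1$. Its relations hold in $\Gamma$. Take a copy $gF$ for each coset $g\langle T\rangle$. At $gx_0$, glue the flats $gA^kF$ along their common edges. If $\eta=-1$, glue the flats $gZ^kF$ at $gz_0$ in the same way. An edge with two core ends receives the same partner from both ends, because
$$AF=TA^{-1}F,\qquad A^{m+2}F=ZF,\qquad T^2A^{-m-2}F=Z^{-1}F .$$

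To \emph{complete} a vertex, first glue together its edges with equal labels. Then consider each letter which is a direction of at least three boxes there but is not the letter of one, and attach the box spanned by the corresponding edges. We complete the translates of $x_0$, then those of $z_0$, and then those of $y$ and of a vertex $h$ defined as follows.
\begin{itemize}
\item If $\eta=-1$, then $h=e_2+e_4\in F$.
\item If $\eta=1$, then $h$ lies in the box with letter $\gamma$ attached at $x_0$, and it is reached from $x_0$ in the directions $\ep_0,\ep_4$.
\end{itemize}
By \eqref{yy}, the boxes with letter $\gamma$ required at $y$ and at $y'$ are the same $3$-cube. We attach it only once and call it $K$. Let $Y_1$ be the resulting complex.

The following table lists the boxes at each of these vertices in the form ``letter: directions''. A star denotes a flat, and $\mathcal A=\{\ep_3,\dots,\ep_{m-1}\}$. The entries for $y$ are read off from $F$ and from the second flat through the edge $x_3y$, using \eqref{yy}.

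\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
 & $\eta=-1$ & $\eta=1$\\ \hline
$x_0$ & every letter: $*$ & $\ep_k$: $*$;\quad $\bar\ep_k$: $\ep_l$ $(l\neq k)$\\ \hline
$z_0$ & $\pm\alpha,\pm\beta,\pm\gamma$: $*$ & $\alpha$: $*$;\quad $\beta$: $\alpha,\gamma,\mathcal A$;\quad $\gamma$: $\alpha,\beta,\mathcal A$\\
 & any other letter: $\pm\alpha,\pm\beta,\pm\gamma$ & any letter in $\mathcal A$: $\alpha,\beta,\gamma$\\ \hline
$y$ & $\alpha,\beta$: $*$ & $\alpha,\beta$: $*$\\
 & $\theta$: $\alpha,\pm\beta,\pm\gamma$;\quad $\bar\gamma$: $\pm\alpha,\beta,\pm\theta$ & $\theta$: $\alpha,\beta,\gamma$;\quad $\bar\gamma$: $\alpha,\beta,\bar\theta$\\
 & $\gamma$: $\alpha,\beta,\theta$;\quad $\bar\theta$: $\alpha,\beta,\bar\gamma$ & $\gamma$: $\alpha,\beta,\theta$;\quad $\bar\theta$: $\alpha,\beta,\bar\gamma$\\ \hline
$h$ & $\alpha$: $*$ & $\gamma$: $\ep_l$ $(l\neq2)$\\
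 & $\omega$: $\alpha,\pm\beta,\pm\gamma$;\quad $\beta$: $\alpha,\pm\theta,\pm\omega$ & $\ep_4$: $\ep_0,\ep_1,\gamma$;\quad $\ep_0$: $\ep_3,\ep_4,\gamma$
\end{tabular}
\end{center}

\begin{lem}\label{check}
The nodes of $Y_1$ are the translates of $x_0,z_0,y,h$, and $Y_1$ satisfies the conditions of Lemma \ref{boxes}.
\end{lem}

\begin{proof}
We first list the seams in each box, up to translation and mirror symmetry.

In $F$, a seam either ends at a core vertex or joins $y$ to $y'$, $y+e_2$ or $y+e_3$. Moreover, a vertex on a seam is joined by a seam to every adjacent core vertex. (For $\eta=1$, neither edge from $e_2+e_4$ to a core vertex is a seam.) In $K$, the seams are the five edges at $y$ or $y'$.

In a box attached at a core vertex $c$, all edges at $c$ are seams. Every other seam joins one of the listed vertices adjacent to $c$ with a vertex at distance two from $c$. There are two cases.
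\begin{itemize}
\item Let $\eta=-1$. The box is $[-1,1]^3$ with centre $c$. It contains either no other listed vertex, or three which are permuted cyclically by a conjugate of $Z^2$. For $c=z_0$, use the directions $\alpha,\bar\beta,\bar\gamma$ as axes. The further seams at $y=(1,0,0)$ end at $(1,-1,0)$ and $(1,0,\pm1)$. The further seam at $h=(1,0,0)$ ends at $(1,-1,0)$. In each box these ends and their cyclic permutations are distinct.
\item Let $\eta=1$. A box attached at $x_0$ contains two translates of $z_0$, whose second common neighbour is a translate of $h$. A box attached at $z_0$ contains at most one other listed vertex.
\end{itemize}
It follows that each edge has at most one partner and that there are no other nodes.

Condition (1) is read from the table. At $x_0$ and $z_0$, every common direction of two boxes is the letter of a box. The same is true at $y$ and $h$ for the two boxes of any seam which does not end at a core vertex. This gives (2).

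We verify (3) in each box. By (1), if a square is marked by a seam at a node, it is marked by each of its seams at that node.

\emph{The cube $K$.} The marked faces are the four which contain $y$ or $y'$. The condition is clear from the list of seams.

\emph{A box attached at a core vertex $c$.} All squares at $c$ are marked. A seam at the vertex opposite to $c$ leads to a node adjacent to $c$ within the square, so (3) holds for these squares. Any other marked square is marked at a node adjacent to $c$. The table shows that both of its edges at this node are seams. Its fourth vertex is at distance three from $c$, and so lies on no seam.

\emph{The flat $F$.} A square marked at $y$ is also marked at $x_3$ or $z_0$, unless it is spanned by $e_2,e_3$ at $y$. In that square both edges at $y$ are seams, and $y+e_2+e_3$ lies on no seam.

So let $S$ be a square marked at a core vertex $c$. Only the vertex $u$ opposite to $c$ is in question. Suppose that $u$ lies on a seam. It suffices to find a node of $S$ which is joined by seams to both $c$ and $u$.

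If $u$ is $y+e_2$ or $y+e_3$, then $y$ is such a node, and similarly for translates and mirror images. Otherwise $u$ is within distance one of a core vertex. We claim that $S$ then contains a core neighbour of $c$, which will be the required node.
\begin{itemize}
\item For $c=x_0$, the core neighbours are $e_1,e_2,-e_0,-e_{-1}$. If $S$ avoids all four, then $u$ has distance at least two from every core vertex.
\item For $c=z_0$, the table shows that $S$ has a side parallel to $e_1$ or $e_2$. If $S$ avoids $x_0$ and $x_2$, then $u$ has $e_1$-coordinate $-1$ or $e_2$-coordinate $2$. Nearby core vertices have both coordinates in $\{0,1\}$. So a core vertex adjacent to $u$ would lie in $S$ and be adjacent to $z_0$, that is, it would be $x_0$ or $x_2$.
\end{itemize}
This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{gf} in the case \textup{(II)}]
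Lemmas \ref{boxes} and \ref{check} give a connected complex $Y$ with an action of $G$ and an equivariant local isometry to $X$. The stabilizer of the edge $x_0x_1$ permutes its two flats, and no nontrivial power of $T$ preserves this edge. So the stabilizer is $\{1,\sigma\}$, and Lemma \ref{iso} gives $G\cong\overline H$.

The stabilizer of $F$ is $\langle T\rangle$. Every vertex of $F$ with an edge outside $F$ lies within distance three of some $x_k$. The remaining boxes and the attached cubes are finite and form finitely many orbits. Thus Proposition \ref{criterion}\,(ii) applies.
\end{proof}

Together with Proposition \ref{triangle}, Lemma \ref{list} and Section \ref{torus}, this completes the proofs. We end with a comment on small degrees.

\begin{rem}
Proposition \ref{triangle} holds in every degree, and its hypothesis is easy to test. Indeed, \eqref{gram} and $v_k=w_k+w_{k+1}$ give
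$$\sum_{k\geq1}\tfrac12|u_k|^2\,t^{-k}=\frac{t\,\varphi(t)}{(t+1)^2},$$
and the shift gives the second polygon. The bound $n\geq11$ was used to exclude the exceptional and small root lattices in Lemma \ref{list}, and to make $m$ large in Section \ref{last}. We do not settle Problem \ref{problem} for the finitely many groups of smaller degree which fail this test.
\end{rem}

\begin{thebibliography}{99}
\bibitem{bn} J. Bajpai and M. Nitsche, Thin monodromy in $O(5)$, arXiv:2204.11770.
\bibitem{bh} F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, \emph{Invent. Math.} \textbf{95} (1989), 325--354.
\bibitem{bor} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.
\bibitem{bow} B. H. Bowditch, Geometrical finiteness for hyperbolic groups, \emph{J. Funct. Anal.} \textbf{113} (1993), 245--317.
\bibitem{bt} C. Brav and H. Thomas, Thin monodromy in $Sp(4)$, \emph{Compos. Math.} \textbf{150} (2014), 333--343.
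\bibitem{brh} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{dl} P. Dani and I. Levcovitz, Subgroups of right-angled Coxeter groups via Stallings-like techniques, \emph{J. Comb. Algebra} \textbf{5} (2021).
\bibitem{dav} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.
\bibitem{ff} S. Filip and C. Fougeron, A cyclotomic family of thin hypergeometric monodromy groups in $Sp_4(\R)$, arXiv:2106.09181.
\bibitem{fms} E. Fuchs, C. Meiri and P. Sarnak, Hyperbolic monodromy groups for the hypergeometric equation and Cartan involutions, \emph{J. Eur. Math. Soc.} \textbf{16} (2014), 1617--1671.
\bibitem{hw} F. Haglund and D. T. Wise, Special cube complexes, \emph{Geom. Funct. Anal.} \textbf{17} (2008), 1551--1620.
\bibitem{hmn} A. Higashitani, R. Mineyama and N. Nakashima, Distribution of accumulation points of roots for type $(n-1,1)$ Coxeter groups, arXiv preprint, 2012.
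\bibitem{kp} M. Kapovich and L. Potyagailo, On the absence of Ahlfors' finiteness theorem for Kleinian groups in dimension three, \emph{Topology Appl.} \textbf{40} (1991), 83--91.
\bibitem{loo} E. Looijenga, Discrete automorphism groups of convex cones of finite type, \emph{Compos. Math.} \textbf{150} (2014), 1939--1962.
\bibitem{nori} M. V. Nori, A non-arithmetic monodromy group, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{302} (1986), 71--72.
\bibitem{sar} P. Sarnak, Notes on thin matrix groups, in \emph{Thin groups and superstrong approximation}, MSRI Publ. 61, 343--362.
\bibitem{vin} E. B. Vinberg, Hyperbolic reflection groups, \emph{Russian Math. Surveys} \textbf{40} (1985), 31--75.
\end{thebibliography}

\end{document}
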